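\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\ML}{\mathcal{ML}}

\begin{document}

\title{On the distortion of typical knots on embedded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the distortion of a typical knot on any closed surface of positive genus in $\mathbb R^3$: it is comparable to the length of the corresponding geodesic. Thus Pardon's lower bound is typically sharp. For torus knots we prove that $\delta(T_{p,q})\leq Cq/\log(1+q/p)$ for all $p<q$, so that $\delta(T_{p,q})$ has order $p$ whenever $p$ and $q$ are comparable.
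\end{abstract}

\section{Introduction}

The \emph{distortion} of a rectifiable simple closed curve $\gamma\subseteq\mathbb R^3$ is the largest ratio of arc to chord:
\begin{equation}
\delta(\gamma)=\sup_{x\neq y\in\gamma}\frac{d_\gamma(x,y)}{|x-y|}.
\end{equation}
The distortion $\delta(K)$ of a knot is the infimum over its representatives. Gromov \cite{gromov} asked whether $\delta(K)$ is bounded, and singled out the torus knots $T_{p,q}$. Pardon \cite{pardon} showed that it is not, by the following inequality.

Let $F\subseteq\mathbb R^3$ be a tame closed surface of genus $g\geq1$, and let $\mathcal S$ be the set of isotopy classes of essential simple closed curves on $F$. Let $U\subseteq\mathcal S$ consist of the classes which bound a disk on one side of $F$. Each $\beta\in\mathcal S$ determines a knot $K_\beta$. Writing $i$ for geometric intersection number, \cite[Theorem 1.3]{pardon} states that:
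\begin{equation}\label{pardonineq}
\delta(K_\beta)\geq\tfrac1{160}I(F,\beta),\qquad\text{where }I(F,\beta)=\min_{\alpha\in U}i(\alpha,\beta).
\end{equation}
In particular $\delta(T_{p,q})\geq\frac1{160}\min(p,q)$. The upper bound given in \cite{pardon}, which comes from a torus of revolution, is a constant times:
\begin{equation}\label{oldbound}
\min\{|xp|+|yq| : x,y\in\mathbb Z,\ xp+yq=1\}.
\end{equation}
The two agree in order for $T_{p,p+1}$, but usually they are far apart. For consecutive Fibonacci numbers $p,q$, for example, (\ref{oldbound}) has order $p^2$. Pardon points out that no better embeddings were known, and the sharpness of his inequality in general is recorded as unknown in \cite{vasudevan}.

\begin{question}
How large is the distortion of a general torus knot, or of a general knot on $F$? Does it depend on the arithmetic in (\ref{oldbound})?
\end{question}

We show that in the typical case the lower bound is the truth. Throughout, $p$ and $q$ are coprime and $p\geq2$.

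\begin{theorem}\label{torusthm}
There is an absolute constant $C$ such that for all $p<q$:
\begin{equation}\label{toruseq}
\delta(T_{p,q})\leq C\,\frac{q}{\log(1+q/p)}.
\end{equation}
Hence $\delta(T_{p,q})$ is comparable to $p$ whenever $q/p$ is bounded.
\end{theorem}

\begin{theorem}\label{cablethm}
Let $K_{p,q}$ be the $(p,q)$-cable of a nontrivial tame knot $K$, with $p$ counting longitudes. There is a constant $C_K$ such that:
\begin{equation}
\frac p{160}\leq\delta(K_{p,q})\leq C_K\,\frac{p+|q|}{\log(2+|q|/p)}.
\end{equation}
\end{theorem}

The lower bound here is \cite[Theorem 1.2]{pardon}. Our main result treats all surfaces. Fix a flat or hyperbolic metric on $F$, which need bear no relation to the embedding. Let $\ell(\beta)$ be the length of a geodesic representing $\beta$, and put $\mathcal S(L)=\{\beta\in\mathcal S:\ell(\beta)\leq L\}$.

\begin{theorem}\label{surfacethm}
Let $F\subseteq\mathbb R^3$ be a tame closed surface of genus $g\geq1$.
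\begin{enumerate}
\item[(a)] There is a constant $C_F$ such that $\delta(K_\beta)\leq C_F\,\ell(\beta)$ for every $\beta\in\mathcal S$.
\item[(b)] For every $\epsilon>0$ there is $c>0$ such that, for all large $L$, a proportion at least $1-\epsilon$ of the curves $\beta\in\mathcal S(L)$ satisfy:
\begin{equation}
cL\leq\tfrac1{160}I(F,\beta)\leq\delta(K_\beta)\leq C_FL.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{pacor}
Suppose $g\geq2$. Let $\phi$ be a pseudo-Anosov map of $F$ with dilatation $\kappa$, whose attracting lamination is not a projective limit of curves in $U$. Then for every $\beta\in\mathcal S$, the ratio $\delta(K_{\phi^n\beta})/\kappa^n$ is bounded away from $0$ and $\infty$ as $n\to\infty$.
\end{corollary}

When $q/p$ is large, (\ref{pardonineq}) and (\ref{toruseq}) no longer match. We conjecture that (\ref{toruseq}) gives the correct order for all $p<q$. We have not been able to prove this, and for unrestricted curves we obtain no lower bound beyond (\ref{pardonineq}). We do prove a lower bound, uniform in $p$, for a natural class of curves which contains our examples. A \emph{standard closed braid} for $T_{p,q}$ is a closed $p$-braid about a straight line which is isotopic, through such closed braids, to the usual curve on a torus of revolution (see Definition \ref{braiddef}).

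\begin{theorem}\label{braidthm}
Let $p<q$. Every rectifiable standard closed braid $\gamma$ for $T_{p,q}$ satisfies:
\begin{equation}
\delta(\gamma)\geq\frac{q}{40\log(17q)},
\end{equation}
and some standard closed braid satisfies the bound (\ref{toruseq}).
\end{theorem}

So within this class the least distortion lies between constant multiples of $q/\log q$ and $q$ for every $p$. For fixed $\epsilon>0$, it has order exactly $q/\log q$ throughout the range $q\geq p^{1+\epsilon}$.

Most work on distortion since \cite{pardon} concerns lower bounds. Gromov and Guth \cite{gg} obtain them from hyperbolic branched covers, and Blair, Campisi, Taylor and Tomova \cite{bctt} from bridge distance. Vasudevan \cite{vasudevan} proves that $\delta(T_{p,p+1}\#K)\geq cp$ for all $K$. The closest result to ours is due to Studer \cite{studer}, who proved that $\delta(T_{2,q})\leq7q/\log q$ for $q\geq50$.

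\subsection{Sources}

The use of a logarithmic spiral in Section \ref{torussec} is Studer's idea, and the case $p=2$ of Theorem \ref{torusthm} is his theorem. He also announces a sharp lower bound for embeddings of $T_{2,q}$ which project to the standard diagram; this is a precursor of Theorem \ref{braidthm}. Topologically, our curves are in one-bridge position with respect to $F$ in the sense of Doll \cite{doll}. The set of laminations used in Section \ref{typicalsec} is the two-sided version of the Masur domain \cite{masur2}. The lower bounds in Theorems \ref{torusthm}--\ref{surfacethm} all rest on (\ref{pardonineq}).

\section{Proofs}

The constructions share one idea. A long curve on $F$ can have large distortion because strands which are neighbors on $F$ may be far apart along the curve. We therefore lift the curve off $F$, to a height which increases steadily along it, and close it up by a single vertical arc. Two points of the rising arc are now separated by their difference in height, whatever their projections to $F$. Moreover, the rising arc cannot meet itself, so its projection may be changed by an arbitrary \emph{homotopy} which avoids the foot of the vertical arc. We use this freedom to keep the two arcs apart. No information about the order of the strands on $F$ is needed, which is why (\ref{oldbound}) plays no role.

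Section \ref{layersec} carries this out on any surface, and Section \ref{typicalsec} shows that (\ref{pardonineq}) typically matches the result. In Section \ref{torussec} we use tori of exponentially growing radius to gain a logarithm. Section \ref{braidsec} contains the lower bound for closed braids.

We shall estimate distortion in a fixed compact Riemannian $3$-manifold, and then embed that manifold smoothly in $\mathbb R^3$. Such an embedding is bi-Lipschitz, and a $\lambda$-bi-Lipschitz map changes distortion by a factor of at most $\lambda^2$.

\subsection{Lifting a curve off a surface}\label{layersec}

We may assume that $F$ is smooth, and we identify a collar of $F$ with $F\times[0,1]$, given the product metric. Fix $r\in(0,1]$ such that $2r$ is less than the injectivity radius of $F$.

Let $b:[0,L]\to F$ be a unit speed simple closed geodesic representing $\beta$, and put $x_0=b(0)=b(L)$. Note that $L>4r$. Call a piecewise smooth path $c:[0,1]\to F\setminus\{x_0\}$ \emph{admissible} if it runs from $b(r)$ to $b(L-r)$. It need not be simple. The basic example is $c_0(h)=b(r+h(L-2r))$.

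\begin{definition}
For an admissible path $c$, let $\Gamma(c)\subseteq F\times[0,1]$ be the union of the four arcs:
\begin{equation}
b([0,r])\times\{0\},\quad\{(c(h),h):h\in[0,1]\},\quad b([L-r,L])\times\{1\},\quad\{x_0\}\times[0,1].
\end{equation}
\end{definition}

\begin{lemma}\label{typelemma}
If $c$ is homotopic to $c_0$ through admissible paths, then $\Gamma(c)$ represents $K_\beta$.
\end{lemma}

\begin{proof}
The second arc meets each level $F\times\{h\}$ exactly once and avoids the fourth, so $\Gamma(c)$ is always a simple closed curve. A homotopy of admissible paths moves one point in each level, in the complement of $x_0$, and is constant in the levels $0$ and $1$. It therefore extends to a level-preserving isotopy of $F\times[0,1]$ which fixes the other three arcs. So it suffices to consider $\Gamma(c_0)$. This curve lies in the annulus $b([0,L])\times[0,1]$ and goes once around it, so it is isotopic to $\beta\times\{0\}$.
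\end{proof}

\begin{lemma}\label{pushlemma}
The path $c_0$ is homotopic through admissible paths to a path of constant speed at most $5L$ which avoids the open disk $B(x_0,r)$.
\end{lemma}

\begin{proof}
The disk $B(x_0,2r)$ is isometric to a disk in the Euclidean or hyperbolic plane. Each passage of $b$ through $B(x_0,r)$ is part of a chord of the larger disk, and this chord has length at least $2r$. By convexity, different passages lie on different chords. Hence there are at most $L/2r$ passages.

Since $b$ is simple, the passages made by $c_0$ all miss $x_0$. Push each of them radially onto $\partial B(x_0,r)$. This is a homotopy in $F\setminus\{x_0\}$, and it replaces each passage by an arc of length at most $2\pi\sinh r\leq8r$. The new path has length at most $L+8r\cdot L/2r=5L$, and we reparametrize it by constant speed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfacethm}(a)]
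Let $c$ be the path from Lemma \ref{pushlemma}. By Lemma \ref{typelemma}, the curve $\Gamma=\Gamma(c)$ represents $K_\beta$. Consider the $1$-Lipschitz map:
\begin{equation}
\Psi:F\times[0,1]\to\mathbb R^2,\qquad\Psi(x,h)=\bigl(\min(d(x,x_0),r),\,h\bigr).
\end{equation}
It takes the four arcs of $\Gamma$ bijectively onto the four sides of the rectangle $R=[0,r]\times[0,1]$. Three of the arcs are mapped isometrically. The remaining one is the image of the side $\{r\}\times[0,1]$ under $(r,h)\mapsto(c(h),h)$, which has speed at most $1+5L$.

The curve $\partial R$ has distortion at most $2/r$. Indeed, points on opposite sides are at distance at least $r$ and are joined by an arc of length at most $2$, while adjacent sides contribute at most $\sqrt2$. Hence for $X,Y\in\Gamma$:
\begin{equation}
d_\Gamma(X,Y)\leq(1+5L)\,d_{\partial R}(\Psi X,\Psi Y)\leq\frac{2(1+5L)}r\,d_{F\times[0,1]}(X,Y).
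\end{equation}
Since $L>4r$, and $r$ and the collar depend only on $F$, this proves the theorem.
\end{proof}

\subsection{Typical curves}\label{typicalsec}

Suppose first that $g\geq2$. Let $\ML$ be the space of measured laminations on $F$, and let $m$ be its Thurston measure. The functions $\ell$ and $i$ extend continuously and homogeneously to $\ML$ and $\ML\times\ML$, and $\{\ell\leq1\}$ is compact. We use three known results.
\begin{enumerate}
\item[(1)] (Kerckhoff \cite{kerckhoff}, completed by Gadre \cite{gadre}.) If $F$ is identified with the boundary of a handlebody, then the closure in $\ML$ of the set of positive multiples of meridians has measure zero.
\item[(2)] (Masur \cite{masur1}, Veech \cite{veech}, Rees \cite{rees}.) Almost every $\lambda\in\ML$ is minimal, filling and uniquely ergodic. For any such $\lambda$, the only solutions $\mu$ of $i(\mu,\lambda)=0$ are the multiples of $\lambda$.
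\item[(3)] (Mirzakhani \cite{mirzakhani}.) For each of the finitely many mapping class group orbits $\mathcal O\subseteq\mathcal S$, the measure which puts mass $L^{-(6g-6)}$ at each point $\beta/L$, $\beta\in\mathcal O$, converges weakly to a positive multiple of $m$ as $L\to\infty$.
\end{enumerate}

A closed surface of positive genus in $\mathbb R^3$ is compressible, so $U$ is nonempty. Let $Z\subseteq\ML$ be the closure of $\{\alpha/\ell(\alpha):\alpha\in U\}$, which is compact, and define:
\begin{equation}
f(\lambda)=\min_{\mu\in Z}i(\mu,\lambda).
\end{equation}
This function is continuous and homogeneous of degree one. If $\ell_0$ is the length of the shortest closed geodesic on $F$, then $i(\alpha,\beta)=\ell(\alpha)\,i(\alpha/\ell(\alpha),\beta)$ gives:
\begin{equation}\label{fbound}
I(F,\beta)\geq\ell_0f(\beta).
\end{equation}

\begin{lemma}\label{positivelemma}
We have $f>0$ almost everywhere.
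\end{lemma}

\begin{proof}
Let $W$ be the closure of a component of $S^3\setminus F$. It contains a compression body $W_0$ with outer boundary $F$ whose inner boundary is incompressible in $W$ \cite{bonahon}. By an innermost circle argument, a curve on $F$ which bounds a disk in $W$ also bounds one in $W_0$. Filling the inner boundary of $W_0$ with handlebodies gives a handlebody bounded by $F$, in which all these curves are meridians.

Applying (1) to each of the two choices of $W$, we see that the cone over $Z$ has measure zero. By (2), almost every $\lambda$ outside this cone has positive intersection with every element of $Z$. Since $Z$ is compact, $f(\lambda)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfacethm}(b)]
The sets $B_\eta=\{\lambda:\ell(\lambda)\leq1,\ f(\lambda)\leq\eta\}$ are compact, and $m(B_\eta)\to0$ as $\eta\to0$ by Lemma \ref{positivelemma}. Summing (3) over the orbits gives:
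\begin{equation}
\limsup_{L\to\infty}\frac{\#\{\beta\in\mathcal S(L):f(\beta)\leq\eta L\}}{\#\mathcal S(L)}\leq\frac{m(B_\eta)}{m(\{\ell<1\})}.
\end{equation}
Choose $\eta$ so that the right side is less than $\epsilon$. By (\ref{fbound}), all the other curves in $\mathcal S(L)$ have $I(F,\beta)\geq\ell_0\eta L$. Now apply (\ref{pardonineq}) and part (a).

If $g=1$, identify $\mathcal S$ with the primitive vectors of $\mathbb Z^2$ up to sign. Each side of $F$ compresses along at most one slope, so $I(F,\cdot)$ is the minimum of the absolute values of one or two nonzero linear forms. Thus only $O(\eta L^2+L)$ curves in $\mathcal S(L)$ have $I(F,\beta)\leq\eta L$, while $\#\mathcal S(L)$ has order $L^2$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pacor}]
The sequence $\kappa^{-n}\phi^n\beta$ converges in $\ML$ to a nonzero multiple $\lambda$ of the attracting lamination, which is minimal, filling and uniquely ergodic \cite{flp}. By hypothesis no multiple of $\lambda$ lies in $Z$, so $f(\lambda)>0$ by (2). Hence $\kappa^{-n}f(\phi^n\beta)$ and $\kappa^{-n}\ell(\phi^n\beta)$ both have positive limits. Apply (\ref{pardonineq}), (\ref{fbound}) and Theorem \ref{surfacethm}(a).
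\end{proof}

\subsection{Torus knots and cables}\label{torussec}

Give the solid torus $M=\mathbb R/\mathbb Z\times\{\zeta\in\mathbb C:|\zeta|\leq1\}$ the product metric. Fix $p<q$, and put:
\begin{equation}
n=\frac qp,\qquad a=\frac{\log(1+n)}p,\qquad\Lambda=\frac na=\frac q{\log(1+n)}.
\end{equation}
From $\log(1+n)\leq\sqrt n$ we get $a\leq n$, $a\leq\Lambda$ and $\Lambda\geq1$. The function $\rho(s)=e^{a(s-p)}$ increases from $\rho_0=1/(1+n)$ to $1$ as $s$ runs over $[0,p]$.

Set $\varphi_0=0$, $\varphi_p=q$, and $\varphi_k=\lfloor kn\rfloor+\frac12$ for $0<k<p$. Let $\varphi:[0,p]\to\mathbb R$ be the continuous function which equals $\varphi_k$ within distance $\frac14$ of each integer $k$, and is linear on the intervals in between. Since $|\varphi_{k+1}-\varphi_k|\leq n+1\leq2n$, we have $|\varphi'|\leq4n$. Let $\Gamma_{p,q}\subseteq M$ be the union of a spiral and a radial segment:
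\begin{equation}
\Sigma(s)=\bigl(s,\ \rho(s)e^{2\pi i\varphi(s)}\bigr)\quad(0\leq s\leq p),\qquad R=\{0\}\times[\rho_0,1].
\end{equation}

\begin{lemma}\label{torustype}
The curve $\Gamma_{p,q}$ is simple, and is isotopic in $M$ to the $(p,q)$-curve on $\partial M$.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$, let $\Sigma_\tau$ be the spiral defined with $\varphi_\tau(s)=(1-\tau)ns+\tau\varphi(s)$ in place of $\varphi$. It is embedded because $\rho$ is strictly increasing, and it has the same endpoints as $R$. It can meet $R$ elsewhere only if $\varphi_\tau(k)$ is an integer for some integer $k$ with $0<k<p$. But $kn$ is not an integer, so $kn$ and $\varphi_k$ both lie strictly between $\lfloor kn\rfloor$ and $\lfloor kn\rfloor+1$, and hence so does $\varphi_\tau(k)$.

Thus $\Gamma_{p,q}=\Sigma_1\cup R$ is isotopic to $\Sigma_0\cup R$. The latter goes once around the embedded annulus:
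\begin{equation}\label{annulus}
A=\{(s,te^{2\pi ins}):s\in\mathbb R/p\mathbb Z,\ \rho_0\leq t\leq1\},
\end{equation}
whose outer boundary is the $(p,q)$-curve.
\end{proof}

\begin{lemma}\label{torusdist}
The distortion of $\Gamma_{p,q}$ in $M$ is at most $240\Lambda$.
\end{lemma}

\begin{proof}
We have $1\leq(1+n)\rho\leq2n\rho$ and $\rho'=a\rho\leq n\rho$. Therefore:
\begin{equation}\label{speed}
|\Sigma'|\leq1+\rho'+8\pi n\rho\leq30n\rho=30\Lambda\rho'.
\end{equation}
The distance between two points of $\Sigma$ is at least the difference of their radii, so such pairs contribute at most $30\Lambda$. Pairs of points on $R$ contribute $1$. It remains to consider $X=\Sigma(s)$ and $Y=(0,t)\in R$. Let $d$ be the distance between them in $M$.

Suppose that $\frac14\leq s\leq p-\frac14$. If $s$ is at distance at least $\frac14$ from $\mathbb Z$, then $d\geq\frac14$. Otherwise $e^{2\pi i\varphi(s)}=-1$, and $d\geq\rho(s)+t$. In both cases $d\geq\frac18(\rho(s)+t)$. By (\ref{speed}), the arc from $X$ to $Y$ through $\Sigma(0)$ has length at most $30\Lambda\rho(s)+t\leq240\Lambda d$.

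Suppose instead that $s$ is at distance $h<\frac14$ from an endpoint $s_0\in\{0,p\}$. Then $d\geq h$ and $d\geq|\rho(s)-t|$. Between $s$ and $s_0$ the function $\varphi$ is constant and $\rho'\leq a$. So the arc from $X$ to $Y$ through $\Sigma(s_0)$ has length at most:
\begin{equation}
(1+a)h+\bigl(ah+|\rho(s)-t|\bigr)\leq(2+2a)d\leq4\Lambda d.
\end{equation}
This covers all pairs.
\end{proof}

\begin{proof}[Proof of Theorems \ref{torusthm} and \ref{cablethm}]
Embed $M$ in $\mathbb R^3=\mathbb C\times\mathbb R$ by:
\begin{equation}\label{embedding}
(\theta,\zeta)\mapsto\bigl((2+\operatorname{Re}\zeta)e^{2\pi i\theta},\ \operatorname{Im}\zeta\bigr).
\end{equation}
This map does not depend on $p$ or $q$, so Lemmas \ref{torustype} and \ref{torusdist} give (\ref{toruseq}).

For Theorem \ref{cablethm}, embed $M$ instead as a fixed tubular neighborhood of $K$, with the zero framing. The same lemmas give the upper bound for $q>p$, and for $q<-p$ after applying the isometry $\zeta\mapsto\bar\zeta$. For $|q|<p$, apply Theorem \ref{surfacethm}(a) to the boundary of the neighborhood.
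\end{proof}

\subsection{Closed braids and the proof of Theorem \ref{braidthm}}\label{braidsec}

\begin{definition}\label{braiddef}
A \emph{closed $p$-braid} about the vertical axis is an embedded curve:
\begin{equation}
\gamma(\theta)=\bigl(r(\theta)e^{2\pi i\theta},\ z(\theta)\bigr),\qquad\theta\in\mathbb R/p\mathbb Z,\quad r(\theta)>0.
\end{equation}
We write $w=r+iz$. The curve is a \emph{standard closed braid} for $T_{p,q}$ if it is isotopic through closed $p$-braids to the one with $w(\theta)=2+e^{2\pi iq\theta/p}$.
\end{definition}

Let $\gamma$ be a rectifiable closed $p$-braid, and let $\sigma(s,t)$ denote the length of $\gamma$ over the parameter interval $[s,t]$. The points $\gamma(\theta)$ and $\gamma(\theta\pm\frac12)$ lie in opposite half-planes, so:
\begin{equation}\label{axis}
r(\theta)\leq\sigma(\theta,\theta+\tfrac12)\qquad\text{and}\qquad r(\theta)\leq\sigma(\theta-\tfrac12,\theta).
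\end{equation}
In other words, a short strand stays near the axis. This limits the range of scales over which another strand can wind around it.

\begin{lemma}\label{windlemma}
Let $0<k<p$ be an integer, let $D\geq1$, and let $J=[\theta_0,\theta_1]$ have length at most $k/2$. Put $v(\theta)=w(\theta+k)-w(\theta)$, and suppose that $|v(\theta)|\geq\sigma(\theta,\theta+k)/3D$ on $J$. Then the net change of $\arg v$ over $J$ is at most $6D(1+\log6D)+4\pi$ in absolute value.
\end{lemma}

\begin{proof}
For $\theta\in J$, write $\sigma(\theta,\theta+k)=x(\theta)+c+y(\theta)$, where:
\begin{equation}
x(\theta)=\sigma(\theta,\theta_1),\qquad c=\sigma(\theta_1,\theta_0+k),\qquad y(\theta)=\sigma(\theta_0+k,\theta+k).
\end{equation}
The middle interval $[\theta_1,\theta_0+k]$ has length at least $\frac12$. Hence (\ref{axis}) gives $r(\theta)\leq x+c$ and $r(\theta+k)\leq y+c$. The function $x$ decreases to zero and $y$ increases from zero, so they are equal at some $\theta_*\in J$. Let $M_0=x(\theta_*)+c=y(\theta_*)+c$.

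Consider the interval $[\theta_*,\theta_1]$, on which $x+c\leq M_0\leq y+c$. On the initial subinterval where $y+c\leq6DM_0$, the change of $\arg v$ is at most:
\begin{equation}
\int\frac{|dv|}{|v|}\leq3D\int\frac{|dx|}{M_0}+3D\int\frac{dy}{y+c}\leq3D(1+\log6D).
\end{equation}
On the rest of the interval we have $|v|\geq2M_0$, whereas $\operatorname{Re}v>-r(\theta)\geq-M_0$. So there $v$ avoids the negative real axis, and its argument changes by less than $2\pi$.

The interval $[\theta_0,\theta_*]$ is treated in the same way, with $x$ and $y$ exchanged. Here $\operatorname{Re}v<r(\theta+k)\leq M_0$, so $v$ avoids the positive real axis once $x+c\geq6DM_0$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braidthm}]
Let $\gamma$ be a standard closed braid with length $L$ and finite distortion $D$. Put $j=\lfloor p/2\rfloor$, so that $j\geq p/3$, and let $v(\theta)=w(\theta+j)-w(\theta)$. The loop $v:\mathbb R/p\mathbb Z\to\mathbb C\setminus\{0\}$ has winding number $q$. Indeed, this holds for the model in Definition \ref{braiddef}, and the winding number is unchanged by isotopy through closed braids. Since $\gamma(\theta)$ and $\gamma(\theta+j)$ lie in the same half-plane:
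\begin{equation}\label{vbound}
D\,|v(\theta)|\geq\min\bigl(\sigma(\theta,\theta+j),\ \sigma(\theta+j,\theta+p)\bigr).
\end{equation}

Cut $\mathbb R/p\mathbb Z$ at six equally spaced points, at eight points which divide $\gamma$ into arcs of equal length, and at the translates of these eight points by $-j$. This gives at most $22$ intervals. Each has length at most $p/6\leq j/2$, and on each of them $\sigma(\theta,\theta+j)$ varies by at most $L/4$.

Let $J$ be one of the intervals. If $\sigma(\theta,\theta+j)\leq L/2$ somewhere on $J$, then $\sigma(\theta,\theta+j)\leq3L/4$ on all of $J$. The right side of (\ref{vbound}) is then at least $\frac13\sigma(\theta,\theta+j)$, and Lemma \ref{windlemma} applies with $k=j$. Otherwise the right side of (\ref{vbound}) equals $\sigma(\theta+j,\theta+p)$ on all of $J$. Then the lemma applies to the interval $J+j$ with $k=p-j$, which replaces $v$ by $-v$. Summing over the intervals gives:
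\begin{equation}
2\pi q\leq22\bigl(6D(1+\log6D)+4\pi\bigr).
\end{equation}
As $D\geq1$, it follows that $q\leq40D\log(17D)$. The lower bound follows if $D\leq q$, and is trivial otherwise.

For the upper bound, apply the shear $H(\theta,\zeta)=(\theta-\eta|\zeta|,\zeta)$ of $M$, with $\eta=1/(1+a)$. This map is $2$-bi-Lipschitz. The first coordinate is strictly increasing along each curve $H(\Sigma_\tau\cup R)$ from the proof of Lemma \ref{torustype}, so under (\ref{embedding}) these curves are all closed $p$-braids. On the sheared annulus $H(A)$, use the coordinates $(s-\eta t,\,t)$ coming from (\ref{annulus}). Then $H(\Sigma_0\cup R)$ is a graph over the first coordinate, and so is isotopic through graphs to the circle $t=1$. That circle differs from the model braid by a rotation of $\zeta$. Hence $H(\Gamma_{p,q})$ gives a standard closed braid, and by Lemma \ref{torusdist} its distortion is at most an absolute constant times $\Lambda$.
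\end{proof}

\end{document}
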